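\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}_+}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Linear Programs and Maximum Weight Independent Set beyond Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020, Chalermsook and Walczak showed that a linear program of polynomial size approximates the maximum weight of an independent set of $n$ axis-parallel rectangles within a factor $O(\log\log n)$.
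We prove that no such program exists for connected unions of $\log n$ rectangles.
For some family of $n$ rectilinear paths with at most $\log n$ segments each, every linear relaxation with constant integrality gap has size $n^{\Omega(\log\log n/\log\log\log n)}$, and every relaxation of polynomial size has gap $2^{\Omega(\log\log n/\log\log\log n)}$.
The same bounds hold for pure dynamic programming.
They are unconditional, and they hold although the problem has a quasi-polynomial-time approximation scheme.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Independent Sets of Rectangles and Curves}

Given a weighted family of $n$ objects in the plane, the maximum weight independent set problem (MWIS) asks for a heaviest subfamily of pairwise disjoint objects.
For axis-parallel rectangles, Chalermsook and Walczak~\cite{CW} obtained an $O(\log\log n)$-approximation, improving on Chan and Har-Peled~\cite{CH}.
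For unit weights, Mitchell~\cite{Mitchell} found a constant-factor approximation, and the factor was lowered to $2+\varepsilon$ by G\'alvez et al.~\cite{Galvez}; see also~\cite{GRR}.
Grandoni et al.~\cite{GHMT} extended the constant-factor guarantee to convex polygons with boundedly many directions.
Planar graphs~\cite{Baker} and disks~\cite{EJS} have polynomial-time approximation schemes (PTASes).

For general objects, there is a wide gap between polynomial and quasi-polynomial time.
Fox and Pach~\cite{FP} gave a polynomial-time $n^\varepsilon$-approximation for curves that pairwise cross a bounded number of times.
Adamaszek, Har-Peled, and Wiese~\cite{AHW} gave a quasi-polynomial-time approximation scheme (QPTAS) for arbitrary polygons.
Recently, Bonnet and Chang~\cite{BC} extended it to every class of graphs excluding an induced minor, which covers all intersection graphs of curves (string graphs).
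Bonnet and Hickingbotham~\cite{BH} conjectured that the independent set problem has a PTAS in all these classes.
The QPTAS rules out APX-hardness unless NP has quasi-polynomial-time algorithms, so the usual route to a negative answer is closed.

\subsection*{Linear Programs and Dynamic Programs}

Most of the polynomial-time algorithms above follow one of two patterns.
The algorithms of~\cite{CW,CH} round a linear program whose constraints are determined by the objects, with the weights appearing only in the objective.
The algorithms of~\cite{Baker,EJS,Mitchell,Galvez,GHMT} fill a table of subproblems determined by the objects, using only additions and maxima.
The second pattern is known as pure dynamic programming, and it is modeled by $(\max,+)$-circuits~\cite{JS}.
It is natural to ask whether a more ingenious choice of constraints or subproblems can bring the QPTAS for polygons down to polynomial size, at least with a constant-factor loss.

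For general graphs, linear programs of polynomial size do not approximate MWIS within any constant factor~\cite{BFPS}.
Korhonen~\cite{Korhonen} proved lower bounds on exact $(\max,+)$-circuits in terms of treewidth.
For planar and geometric instances, we know only of lower bounds that concern the dependence of a PTAS on $\varepsilon$~\cite{Marx} or one particular relaxation.
For example, the clique-constrained program has unbounded gap on segments~\cite{Walczak}.
To our knowledge, no superpolynomial lower bound for constant-factor approximation was known in either model for any class excluding an induced minor.

\subsection*{Connections with Treewidth}

Independent sets of curves can encode constraint satisfaction problems in which the variables are vertical segments and the constraints are horizontal segments, each involving the variables that it crosses.
A constraint on $c$ variables with $q$ possible values takes $q^c$ curves, while dynamic programming on an instance of treewidth $d$ takes about $q^d$ steps.
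Thus the relevant exponent is $d/c$.
In a planar graph, one can discard an $\varepsilon$-fraction of the edges and be left with treewidth $O(1/\varepsilon)$~\cite{Baker}; see~\cite{Dvorak} for the general notion of fractional fragility.
By analogy, one might expect that discarding an $\varepsilon$-fraction of the constraints always leaves treewidth $O(c/\varepsilon)$.
The core of this paper is a construction showing that this is false, even if almost all constraints may be discarded.

\subsection*{Our Contributions}

We answer the question above in the negative.
The precise definitions of the two models are given in section~\ref{sec:prelim}.
All logarithms are binary.

\begin{theorem}
\label{thm:lp}
There is a constant $\kappa>0$ with the following property.
Let $s$ be sufficiently large, let $n\geq 2^s$, and let $\tau=\log s/\log\log s$.
There is a family $\cP$ of $n$ monotone rectilinear paths with at most $s$ segments each such that, whenever $2\leq\gamma\leq 2^{\kappa\tau}$, every linear relaxation for the intersection graph of $\cP$ with gap at most $\gamma$ has size at least
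\[n^{\kappa\tau/\log\gamma}.\]
This holds even if the gap is measured only on weights $0$ and $1$.
\end{theorem}

\begin{theorem}
\label{thm:dp}
For the same family $\cP$ and the same range of $\gamma$, every $(\max,+)$-circuit that approximates MWIS within a factor $\gamma$ has size at least $n^{\kappa\tau/\log\gamma}$.
\end{theorem}

Taking $s=\lfloor\log n\rfloor$, we obtain the following.

\begin{corollary}
On $n$-vertex string graphs, a constant-factor approximation of MWIS requires linear relaxations and $(\max,+)$-circuits of size $n^{\Omega(\log\log n/\log\log\log n)}$.
Those of polynomial size lose a factor $2^{\Omega(\log\log n/\log\log\log n)}$, which exceeds every power of $\log\log n$.
\end{corollary}

A slight thickening turns the paths into simple polygons, each a union of at most $s$ axis-parallel rectangles, so the QPTAS of~\cite{AHW} applies to our instances.
The results show that neither of the two patterns can prove the conjecture of Bonnet and Hickingbotham.
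They stop short of refuting it: they do not cover semidefinite programs, or algorithms that choose their constraints or subproblems after seeing the weights.
They also say nothing about single rectangles or straight segments.

The new ingredient is a ``folded tape,'' in which the same constraints are needed by grids at many different scales, although each constraint involves few variables.
Section~\ref{sec:warm-up} analyzes the tape under the assumption that some special constraints cannot be discarded.
Section~\ref{sec:system} removes this assumption.
Section~\ref{sec:lower} deduces the theorems.
That last part adapts known methods: locally consistent equations on a grid, in the spirit of Tseitin formulas and of~\cite{ABD}, and the lifting technique of~\cite{CLRS,GLMWZ,KMR}.
We need a version of lifting in which many bits are hidden in one variable, so we prove it in full.

\section{Preliminaries}
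\label{sec:prelim}

\subsection*{Definitions}

Let $[k]=\{1,\ldots,k\}$.
A \emph{rectilinear path} is a simple polygonal path made of horizontal and vertical segments.
It is \emph{monotone} if its intersection with every vertical line is connected.

Let $G$ be a graph, and let $\alpha(G,w)$ denote the maximum weight of an independent set under weights $w\geq 0$.
A \emph{linear relaxation} for $G$ is a polyhedron $Q\subseteq\mathbb{R}^{V(G)}\times\mathbb{R}^j$, for any $j$, whose projection to $\mathbb{R}^{V(G)}$ contains the characteristic vectors of all independent sets.
Its \emph{size} is the number of inequalities that define it; equations are free.
Its \emph{gap} is at most $\gamma$ if $w\cdot p\leq\gamma\,\alpha(G,w)$ for all $(p,p')\in Q$ and all $w\geq 0$.
A \emph{$(\max,+)$-circuit} has one input for each vertex of $G$, and each of its gates takes the maximum or the sum of two earlier nodes.
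Its \emph{size} is the number of nodes.
It \emph{approximates MWIS within a factor $\gamma$} if its output $f$ satisfies $\alpha(G,w)/\gamma\leq f(w)\leq\alpha(G,w)$ for all $w\geq 0$.
In both models, the program may depend on $G$ in an arbitrary way.
The \emph{nonnegative rank} $\rk M$ of a matrix $M$ is the least number of nonnegative matrices of rank one that sum to $M$.

A \emph{system} consists of a finite set $V$ of \emph{variables}, a finite family $\cT$ of subsets of $V$ called \emph{tests} (repetitions are allowed), and a collection of \emph{meshes}.
A mesh consists of a family of pairwise disjoint nonempty subsets of $V$, called \emph{rows}, and another such family, called \emph{columns}.
The \emph{arity} of a system is the maximum size of a test.
A system is \emph{drawable} if its variables can be represented by disjoint vertical segments avoiding the $y$-axis, and its tests by disjoint horizontal segments crossing the $y$-axis, so that $v\in T$ exactly when the segments of $v$ and $T$ intersect.
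After lengthening and perturbing the segments slightly, we may assume that a drawing is in general position.

A set of tests $\cS\subseteq\cT$ \emph{connects} a set $U\subseteq V$ if the hypergraph on $U$ with edges $T\cap U$, for $T\in\cS$, is connected.
It \emph{$d$-spans} a mesh if one can choose $d+1$ rows and $d+1$ columns of the mesh so that
\begin{itemize}
\item $\cS$ connects each chosen row and each chosen column, and
\item for each chosen row and each chosen column, some test in $\cS$ meets both.
\end{itemize}
We call $\cS$ \emph{$d$-free} if it $d$-spans no mesh.
This notion will play the role of small treewidth.

To \emph{substitute} a system $\cH'$ for a test $T$ of a system $\cH$, we add a copy of $\cH'$ with new variables, keep the meshes of both systems, and replace $T$ and the tests $T'$ of the copy by the tests $T\cup T'$.
Given a set $\cS$ of tests of the resulting system, we say that $T$ \emph{survives} if one of the tests $T\cup T'$ is in $\cS$.
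A test of $\cH$ that has not been replaced survives if it is in $\cS$.

Finally, for a system $\cH$ and a finite set $F$, the \emph{conflict graph} $G(\cH,F)$ has a vertex $(T,\sigma)$ for every test $T$ and every assignment $\sigma\in F^T$.
Two vertices are adjacent if their assignments disagree on a common variable.
This is the graph of Feige et al.~\cite{FGLSS}.

\subsection*{Preliminary Results}

The first lemma is the easy direction of Yannakakis's factorization theorem~\cite{Yannakakis}, in the approximate form of~\cite{BFPS2}, together with its analogue for circuits.

\begin{lemma}
\label{lem:factor}
Let $W$ be a set of weight vectors in $\{0,1\}^{V(G)}$ such that $\gamma\,\alpha(G,w)\leq b$ for all $w\in W$.
Let $M(w,I)=b-w(I)$, where $w\in W$ and $I$ is an independent set.
If $G$ has a linear relaxation of size $R$ with gap at most $\gamma$ on $W$, or a $(\max,+)$-circuit of size $R$ approximating MWIS within a factor $\gamma$, then $\rk M\leq 2R+1$.
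\end{lemma}

\begin{proof}
In the first case, $b-w\cdot p\geq 0$ on $Q$.
By Farkas's lemma, on $Q$ this function equals a nonnegative constant plus a nonnegative combination of the $R$ slacks, with coefficients depending only on $w$.
Evaluating at a point of $Q$ that projects to the characteristic vector of $I$ gives $\rk M\leq R+1$.

In the second case, introduce an unknown $p_g$ for each node $g$.
Impose $p_g\geq 0$ for an input, $p_g\geq p_h$ and $p_g\geq p_{h'}$ for a gate $g=\max(h,h')$, and $p_g\geq p_h+p_{h'}$ for a gate $g=h+h'$.
These at most $2R$ homogeneous inequalities imply $\gamma p_{\mathrm{out}}\geq\sum_{v\in I}p_v$.
Hence the difference of the two sides is a nonnegative combination of their slacks, with coefficients depending only on $I$.
Let $p$ be the vector of true node values on input $w$.
We obtain $\gamma f(w)-w(I)$ as a sum of $2R$ nonnegative terms of rank one.
Adding the nonnegative term $b-\gamma f(w)$ gives $M$.
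\end{proof}

Substitution of thin copies is a classical device in combinatorial geometry; see, for example,~\cite{PT}.

\begin{lemma}
\label{lem:subst}
Substituting drawable systems for some tests of a drawable system $\cH$ gives a drawable system.
If $\cS$ is $d$-free in the result, then the surviving tests form a $d$-free set in $\cH$, and $\cS$ induces a $d$-free set in each substituted copy.
\end{lemma}

\begin{proof}
Let $T$ be drawn as $[x_1,x_2]\times\{h\}$.
For small $\eta>0$, the box $[x_1-\eta,x_2+\eta]\times[h-\eta,h+\eta]$ meets no other test and no variable outside $T$, while the variables of $T$ cross it from top to bottom between $x_1$ and $x_2$.
Cut a drawing of $\cH'$ along the $y$-axis.
Squeeze its left half into the part of the box to the left of $x_1$, and its right half into the part to the right of $x_2$, using the same vertical scaling.
Join the two halves of each test across the middle.
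Each new test now meets its own variables and those of $T$, and no others.
The second statement holds because enlarging a test preserves both conditions in the definition of spanning.
\end{proof}

The next lemma expresses equality by two opposite inequalities, a familiar trick in geometric reductions such as~\cite{Marx}.

\begin{lemma}
\label{lem:paths}
If $\cH$ is drawable and has arity at most $c$, then $G(\cH,F)$ is the intersection graph of monotone rectilinear paths with at most $6c+1$ segments each.
\end{lemma}

\begin{proof}
Stretch the drawing horizontally and widen each variable $v$ to a box $[p_v,p_v+3]\times J_v$.
We can arrange that the $p_v$ are integers, the intervals $[p_v,p_v+3]$ are disjoint, and the endpoints of the tests have integer abscissae outside these intervals.
Order $F$ arbitrarily.
For each $v$, place the pairs $(a,T)$ with $a\in F$ and $v\in T$ at distinct heights $h_v^+(a,T)\in J_v$, sorted first by increasing $a$ and then by the height of $T$.
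Define $h_v^-(a,T)\in J_v$ in the same way with decreasing $a$.

The path of $(T,\sigma)$ has the same horizontal range as $T$.
At every integer abscissa in this range, it has the height of $T$, except that for each $v\in T$, it has height $h_v^+(\sigma(v),T)$ at $p_v+1$ and height $h_v^-(\sigma(v),T)$ at $p_v+2$.
Fix an increasing function $\psi\colon\mathbb{R}\to(0,1)$.
To get from height $a$ at abscissa $p$ to height $b\neq a$ at $p+1$, the path uses one vertical segment, placed at $p+\psi(a)$ if $b<a$ and at $p+1-\psi(a)$ if $b>a$.
There are at most $3c$ vertical segments in total.

Suppose that one path is strictly below another at both $p$ and $p+1$.
Their ranges of heights in between can overlap only if both go up or both go down.
In the first case the upper path turns first, and in the second case the lower path turns first.
Either way, they do not meet between $p$ and $p+1$.

Now consider $(T,\sigma)$ and $(T',\sigma')$ with $T$ below $T'$.
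If $\sigma(v)\neq\sigma'(v)$ for a common variable $v$, then the paths are in opposite orders at $p_v+1$ and $p_v+2$, so they intersect.
Otherwise, the first path is strictly below the second at every common integer abscissa.
Indeed, for a common variable this follows from the tie-breaking rule, and a test that covers $[p_v,p_v+3]$ without containing $v$ has its height outside $J_v$.
Hence the paths are disjoint.
Finally, distinct assignments to the same test disagree somewhere, and their paths share an endpoint.
\end{proof}

\section{Warm-Up}
\label{sec:warm-up}

Suppose that the tests of a system of arity $c$ are weighted so that every $d$-free set misses an $\varepsilon$-fraction of the weight.
Substituting the system into itself $1/\varepsilon$ times makes the missed fraction constant, but it raises the arity to $c/\varepsilon$.
So the quantity that we need to make large is $\varepsilon d/c$.
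For a planar grid with edges as tests, it is bounded by a constant.
In this section, we construct a system $\cB$ for which it is large, provided that certain tests, called links, are mostly kept.

Fix an integer $t\geq 2$.
Consider the complete rooted tree of height $t$ in which every internal node has $2t^3$ children.
The children are labeled by pairs $(p,r)\in[t]\times[2t^2]$, and $p$ is called the \emph{pass}.
They are ordered by increasing $p$; within a pass, they are ordered by increasing $r$ if $p$ is odd and by decreasing $r$ if $p$ is even.
Let $u_1,\ldots,u_N$ be all the nodes in preorder, and set
\[L=8tN,\qquad d=t^2L/4.\]
Both numbers are $t^{O(t)}$.

For each node $u$, each \emph{track} $a\in[t]$, and each \emph{index} $i\in[L]$, there are two \emph{tape variables} $v(u,a,i)$ and $v'(u,a,i)$.
Let $A(u,a)=\{v(u,a,i)\colon i\in[L]\}$ and $A'(u,a)=\{v'(u,a,i)\colon i\in[L]\}$.
The \emph{strand} $(a,i)$ is the sequence
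\[v(u_1,a,i),\ v'(u_1,a,i),\ v(u_2,a,i),\ v'(u_2,a,i),\ \ldots,\ v'(u_N,a,i).\]
There are three kinds of tests; see Figure~\ref{fig:tape}.
\begin{itemize}
\item A \emph{link} is a pair of consecutive variables on a strand.
There are at most $2tNL=L^2/4$ links.
\item For each leaf $u$ and each $a\in[t-1]$, the set $A'(u,a)\cup A(u,a+1)$ is a \emph{rung} of \emph{type} $a$.
It \emph{belongs} to $u$.
\item For each two siblings $u$ and $u'$ with labels $(p,r)$ and $(p+1,r)$, we introduce a set $Y$ of $L$ new \emph{stored variables}, one for each index.
We add two \emph{ports}, belonging to $u$ and $u'$, respectively.
They are $Y\cup A'(u,t)$ and $Y\cup A'(u',t)$ if $p$ is odd, and $Y\cup A(u,1)$ and $Y\cup A(u',1)$ if $p$ is even.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x in {0,2.4,4.8} {
  \foreach \y in {0.5,1.5,2.5} {
    \fill[black!12] (\x-0.15,\y-0.4) rectangle (\x+0.95,\y+0.4);
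    \draw (\x,\y+0.18) -- (\x+0.4,\y+0.18);
    \draw (\x+0.4,\y-0.18) -- (\x+0.8,\y-0.18);
  }
  \foreach \dx in {0,0.4,0.8} \draw[very thick] (\x+\dx,0) -- (\x+\dx,3);
}
\foreach \rx/\ry in {0.8/0.3,1.2/0.55,1.6/0.8} {
  \draw[very thick] (1.6-\rx,0) arc[start angle=180,end angle=360,x radius=\rx,y radius=\ry];
  \draw[very thick] (4-\rx,3) arc[start angle=180,end angle=0,x radius=\rx,y radius=\ry];
}
\foreach \x in {1.6,4} \foreach \y in {0.5,1.5,2.5} {
  \draw[dashed] (\x-0.8,\y) -- (\x+0.8,\y);
  \fill (\x,\y) circle (2.5pt);
}
\end{tikzpicture}
\caption{A schematic view of the mesh of one node.
Thick curves are tracks, each made of $L$ strands.
Gray boxes are the subtrees of the children, inside which the tape is folded again.
Thin lines are rungs, dots are sets of stored variables, and dashed lines are ports.}
\label{fig:tape}
\end{figure}

Each internal node has one mesh, described in terms of its children.
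For $r\in[2t^2]$ and $i\in[L]$, the \emph{row} $(r,i)$ consists of the tape variables with index $i$ in the subtrees of the children $(1,r),\ldots,(t,r)$, together with the stored variables with index $i$ introduced for consecutive pairs of these children.
For $p,a\in[t]$ and $i\in[L]$, the \emph{column} $(p,a,i)$ consists of the variables of the strand $(a,i)$ in the subtrees of the children in pass $p$.
Thus every mesh has $8d$ rows and $4d$ columns, and every variable occurs in at most $t$ meshes.
The arity of $\cB$ is $2L$.

Let the \emph{mass} of a node $u$ at depth $j$ be $\pi(u)=(2t^3)^{-j}$.
Give each rung and each port the mass of the node to which it belongs as its weight.
The rungs have total weight $t-1$.
Each node has at most two ports and the root has none, so the total weight is at most $3t$.
Given a set of tests $\cS$, call an index $i$ \emph{intact} if $\cS$ contains all links of all strands $(a,i)$ with $a\in[t]$.

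\begin{proposition}
\label{prop:tape}
The system $\cB$ has the following properties.
\begin{enumerate}
\item It is drawable.
\item If $\cS$ is $d$-free and at least $L/2$ indices are intact, then $\cS$ misses at least a $\frac{1}{9t}$-fraction of the total weight of the rungs and ports.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), consider a machine with a left and a right stack of variables.
It can push a new variable, pop a variable, or \emph{read} a test consisting of one or more topmost variables of each stack.
Any system produced in this way is drawable.
Indeed, let time run vertically, and draw a variable at position $j$ from the bottom of a stack at abscissa $-1/j$ (left) or $1/j$ (right), for as long as it stays there.
A read is then a horizontal segment crossing the $y$-axis.

To produce $\cB$, start with the variables $v(u_1,a,i)$ on the right stack, in the lexicographic order of $(a,i)$ from the top.
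For $u=u_1,\ldots,u_N$, proceed as follows.
\begin{enumerate}
\item[(a)] If $u$ has a port $Y\cup A(u,1)$, read it.
The set $Y$ is pushed on the left stack just before its first port is read and popped just after its second port is read.
\item[(b)] For each $(a,i)$ in lexicographic order, push $v'(u,a,i)$ on the left stack, read the link formed by the two tops, and pop $v(u,a,i)$ from the right stack.
If $u$ is a leaf, then after each track $a<t$, read the top $L$ variables of both stacks, which form the rung of type $a$.
\item[(c)] If $u$ has a port $Y\cup A'(u,t)$, read it, keeping $Y$ on the right stack in the same manner as in (a).
\item[(d)] Unless $u=u_N$, let $u^+$ be the next node.
For each $(a,i)$ in reverse order, push $v(u^+,a,i)$ on the right stack, read the link formed by the two tops, and pop $v'(u,a,i)$.
\end{enumerate}
During (a) the left stack holds only stored variables, and during (c) so does the right stack.
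It remains to check that a set $Y$ introduced for siblings $(p,r)$ and $(p+1,r)$ is on top when its second port is read.
The sets pushed on the same side in the meantime are of two kinds.
Some are pushed and popped within the subtree of a single child.
The others are pushed by later children of pass $p$, and they have been popped because pass $p+1$ runs in the reverse order.
This proves (1).

For (2), call a non-root node $u$ \emph{bad} if one of its ports is not in $\cS$, or if for some $a\in[t-1]$, no rung of type $a$ in the subtree of $u$ is in $\cS$.
In both cases, $\cS$ misses weight at least $\pi(u)$ within the subtree of $u$.

Fix an internal node, and call $r\in[2t^2]$ \emph{good} if none of its children $(1,r),\ldots,(t,r)$ is bad.
Let $r$ be good and $i,i'$ be intact.
Every column $(p,a,i')$ is a contiguous part of a strand, so $\cS$ connects it.
The row $(r,i)$ is connected as well: within the subtree of each child, links connect each of the $t$ strands and rungs join consecutive strands, while ports join consecutive children through the stored variables.
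Moreover, in the subtree of the child $(p,r)$, some rung in $\cS$ has type $a-1$ or $a$, and this rung meets both the row $(r,i)$ and the column $(p,a,i')$.
There are at least $t^2L/2\geq d+1$ columns with an intact index.
If $t^2$ values of $r$ were good, there would also be at least $d+1$ such rows, and $\cS$ would $d$-span the mesh.
Therefore, at every internal node, more than $t^2$ of the $2t^3$ children are bad.

It follows that a uniformly random root-to-leaf path avoids all bad nodes with probability at most $(1-\frac{1}{2t})^t<\frac23$.
So the topmost bad nodes have total mass more than $\frac13$.
Their subtrees are disjoint, and hence $\cS$ misses weight more than $\frac13$ out of at most $3t$.
\end{proof}

With $\varepsilon=\frac{1}{9t}$ and $c=2L$, we have $\varepsilon d/c=t/72$.
The gain comes from the fact that every rung is needed at all $t$ levels of the tree.

\section{A System in Which Every Free Set Is Small}
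\label{sec:system}

In this section, we prove the following purely combinatorial statement.

\begin{proposition}
\label{prop:system}
For all integers $t\geq 2$ and $1\leq k\leq t$, there is a drawable system with variables $V$ and tests $\cT$ such that, with $d$ as in section~\ref{sec:warm-up},
\begin{enumerate}
\item the arity is at most $288kd/t$;
\item every $d$-free set contains at most $2^{-k}|\cT|$ tests;
\item every variable occurs in at most $t$ meshes, and every mesh has at most $8d$ rows and at most $8d$ columns;
\item $\log|V|$ and $\log|\cT|$ are at most $t^{O(t)}$.
\end{enumerate}
\end{proposition}

The proof has two steps.
First, we protect the links by hiding almost all of the weight inside them.
This is affordable because a link has only two variables, so $L$ nested substitutions add less to the arity than a single rung does.
Second, we amplify the missed fraction.
By Lemma~\ref{lem:subst}, all systems below are drawable.

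\subsection*{Step 1: Protecting the Links}

Let $\cH_0$ be the empty system.
For $\ell\geq 1$, let $\cH_\ell$ be obtained from $\cB$ by substituting $\cH_{\ell-1}$ for every link.
Scale the weights of the rungs and ports of $\cB$ to have sum $1$, and divide the weights in each copy of $\cH_{\ell-1}$ by the number of links.
Then $\cH_\ell$ has total weight $\ell$.
Let $\varepsilon=\frac{1}{9t}$.

\begin{lemma}
\label{lem:links}
Every $d$-free set of tests of $\cH_\ell$ misses weight at least $\varepsilon(\ell-L/2)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial.
Let $\cS$ be $d$-free in $\cH_\ell$, and let $\lambda=\varepsilon(\ell-1-L/2)$.
By Lemma~\ref{lem:subst} and the induction hypothesis, $\cS$ misses weight at least $\lambda$ in each copy of $\cH_{\ell-1}$, measured before the division.
Moreover, the surviving tests of $\cB$ form a $d$-free set.

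If at least $L/2$ indices are intact with respect to the surviving tests, then by Proposition~\ref{prop:tape}, $\cS$ also misses weight at least $\varepsilon$ on the rungs and ports.
The total is at least $\lambda+\varepsilon$.

Otherwise, more than $L/2$ links do not survive, which is at least a $\frac{2}{L}$-fraction of all links.
In the copy substituted for such a link, $\cS$ misses the whole weight $\ell-1\geq\lambda+\varepsilon L/2$.
The total is at least $\lambda+\frac{2}{L}\cdot\frac{\varepsilon L}{2}=\lambda+\varepsilon$ again.
\end{proof}

In particular, every $d$-free set in $\cH_L$ misses at least a $\frac{1}{18t}$-fraction of the weight.
The arity of $\cH_L$ is at most $2L+2(L-1)<4L$.

\subsection*{Step 2: Amplification}

Let $\cG_1$ be $\cH_L$ with the weights scaled to have sum $1$.
Let $\cG_{j+1}$ be obtained from $\cG_1$ by substituting $\cG_j$ for every test, and give a test $T\cup T'$ the product of the weights of $T$ and $T'$.
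By Lemma~\ref{lem:subst} and induction, a $d$-free set in $\cG_j$ has weight at most $(1-\frac{1}{18t})^j$.
For $j=18tk$, this is less than $2^{-k}$, and the arity is at most $4Lj=288kd/t$.
Property (3) is inherited from $\cB$, since every mesh lies within a single copy of $\cB$.

The system $\cB$ has $t^{O(t)}$ variables and tests, and its normalized weights have a common denominator $t^{O(t)}$.
The depth of the nested substitutions in $\cG_j$ is at most $Lj=t^{O(t)}$.
Therefore, $\cG_j$ has at most $2^{t^{O(t)}}$ variables and tests, and its weights have a common denominator $\Gamma\leq 2^{t^{O(t)}}$.
Replace each test of weight $\mu$ by $\mu\Gamma$ copies, drawn as nearby parallel segments.
Given a $d$-free set of copies, the original tests that it represents form a $d$-free set, whose weight is at least the fraction of copies taken.
This yields (2) and (4), and it completes the proof of Proposition~\ref{prop:system}.

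\section{An \texorpdfstring{$n^{\Omega(\log\log n/\log\log\log n)}$}{Superpolynomial} Lower Bound}
\label{sec:lower}

Let $\cH$ be a system from Proposition~\ref{prop:system} with $k\leq t/288$.
Its arity is at most $c=288kd/t\leq d$.
We first turn its tests into constraints that are far from satisfiable although they look satisfiable on any $d$ variables.
Then we convert this into a lower bound on nonnegative rank.

\subsection*{Step 1: Locally Consistent Constraints}

Let $K$ be the smallest field of characteristic $2$ with at least $8d$ elements.
In each mesh, identify the rows with distinct elements of $K$, and do the same for the columns.
A \emph{state} of a variable consists of one polynomial over $K$ of degree less than $d$ for each row and each column that contains the variable.
There are at most $2t$ of these, so we can encode states by vectors in $Z=\F_2^m$, where $m=2td\log|K|$ and surplus bits are ignored.
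For $z\in Z^V$, let $z_v^\rho$ denote the polynomial that $v$ holds for the row or column $\rho$.
We say that $z$ \emph{satisfies} a test $T$ if the following holds in every mesh:
\begin{enumerate}
\item[(a)] $z_v^\rho=z_{v'}^\rho$ for every row or column $\rho$ and all $v,v'\in T\cap\rho$;
\item[(b)] $z_v^\rho(\sigma)+z_{v'}^\sigma(\rho)=\rho^d\sigma^d$ for every row $\rho$, column $\sigma$, $v\in T\cap\rho$, and $v'\in T\cap\sigma$.
\end{enumerate}
This depends only on the states of the variables in $T$.
Let $\val(z)$ be the fraction of tests satisfied by $z$.

\begin{lemma}
\label{lem:csp}
We have $\val(z)\leq 2^{-k}$ for all $z\in Z^V$.
On the other hand, there are probability distributions $\mu_U$ on $Z^U$, for all $U\subseteq V$ with $|U|\leq d$, such that $\mu_{U'}$ is the marginal of $\mu_U$ whenever $U'\subseteq U$, and every test $T$ is satisfied with probability $1$ under $\mu_T$.
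\end{lemma}

\begin{proof}
Suppose that the tests satisfied by $z$ $d$-span a mesh.
By (a), all variables of a chosen row $\rho$ hold the same polynomial $f_\rho$ for it, and similarly each chosen column $\sigma$ has a polynomial $g_\sigma$.
By (b),
\begin{equation}
\label{eq:grid}
f_\rho(\sigma)+g_\sigma(\rho)=\rho^d\sigma^d
\end{equation}
for $d+1$ values of $\rho$ and $d+1$ values of $\sigma$.
Interpolate both sides by polynomials of degree at most $d$ in each of $\rho$ and $\sigma$.
The coefficient of $\rho^d\sigma^d$ is $0$ on the left and $1$ on the right, a contradiction.
So the satisfied tests form a $d$-free set, and the first statement follows from Proposition~\ref{prop:system}.

A set $U$ with $|U|\leq d$ meets at most $d$ rows and at most $d$ columns of each mesh.
Independently for each mesh, choose polynomials $f_\rho$ and $g_\sigma$ of degree less than $d$ for these rows and columns, uniformly among the solutions of \eqref{eq:grid}.
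Give them to the variables of $U$, and set the surplus bits to zero.
As long as there are at most $d$ rows and $d$ columns, every solution extends to one more row or column by interpolation.
Hence solutions exist, and restriction to fewer rows and columns is a surjective affine map between the solution spaces.
Such a map preserves the uniform distribution, which gives the consistency of the marginals.
Conditions (a) and (b) hold by construction.
\end{proof}

We encode these distributions by a single signed density.
A \emph{character} is a function $\chi(z)=(-1)^{\sum_v\lambda_v(z_v)}$ with linear maps $\lambda_v\colon Z\to\F_2$, and its \emph{support} is $\{v\colon\lambda_v\neq 0\}$.
At most $\Lambda=(|V|2^m)^d$ characters have support of size at most $d$.
For each of them, let $e_\chi\in[-1,1]$ be the expectation of $\chi$ under $\mu_U$, where $U$ is its support, and define
\[D=\sum_\chi e_\chi\,\chi,\]
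the sum ranging over these characters.
Then $|D|\leq\Lambda$.
By consistency and Fourier inversion, for every $U$ with $|U|\leq d$,
\begin{equation}
\label{eq:local}
\sum_{\chi\text{ supported in }U}e_\chi\,\chi(z)=|Z|^{|U|}\mu_U(z_U)\geq 0.
\end{equation}
By orthogonality, $\E_z[D(z)f(z)]=\E_{\mu_U}f$ for uniform $z$ and every function $f$ that depends only on $z_U$.
In particular, $\E_z D=1$ and $\E_z[D\cdot\val]=1$, so
\begin{equation}
\label{eq:negative}
\E_z\bigl[D(z)\bigl(\tfrac12-\val(z)\bigr)\bigr]=-\tfrac12.
\end{equation}

\subsection*{Step 2: Lifting}

Let $B$ be an integer such that
\begin{equation}
\label{eq:B}
2^{B/16}\geq 8(2d+3)\Lambda,
\end{equation}
and let $\eta=2^{-B/16}$.
Let $F$ be the field with $2^B$ elements.
Since $B\geq m$, there is a surjective $\F_2$-linear map $\varphi\colon F\to Z$.
For $x,y\in F^V$, define $g(x,y)\in Z^V$ by $g(x,y)_v=\varphi(x_vy_v)$, and let
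\[M(x,y)=\tfrac12-\val(g(x,y))\in[0,\tfrac12].\]

A \emph{product} is a nonempty set $X\times Y\subseteq F^V\times F^V$ together with a set $I\subseteq V$ of \emph{fixed} variables, on which all members of $X$ agree and all members of $Y$ agree.
Its \emph{deficiency} is $2B|V\setminus I|-\log|X\times Y|\geq 0$.
It is \emph{dense} if for every nonempty $J\subseteq V\setminus I$ and every $\xi\in F^J$, at most a $2^{-3B|J|/4}$-fraction of $X$ and at most the same fraction of $Y$ restrict to $\xi$ on $J$.
The next lemma is a variant of the decompositions in~\cite{GLMWZ,KMR}.

\begin{lemma}
\label{lem:partition}
A product $P$ with fixed set $I$ and deficiency $\Delta$ can be partitioned into dense products, each with at most $|I|+8\Delta/B$ fixed variables, and a remainder of size at most $2\eta(1+8\Delta/B)|P|$.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus I|$.
Start with $X\times Y=P$, and repeat the following as long as $|X\times Y|\geq\eta|P|$ and $X\times Y$ is not dense.
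By symmetry, assume that density fails for $X$, with witnesses $J$ and $\xi$, and let $X'=\{x\in X\colon x_J=\xi\}$.
Split $Y$ into classes $Y'$ according to the restriction to $J$.
If $|Y'|<\eta 2^{-B|J|}|Y|$, put $X'\times Y'$ in the remainder; these sets make up at most an $\eta$-fraction of $X'\times Y$.
Every other set $X'\times Y'$ is a product with fixed set $I\cup J$ and size at least $\eta^22^{-7B|J|/4}|P|$.
Its deficiency is at most
\[\Delta-2B|J|+\tfrac74B|J|+\tfrac18B\leq\Delta-\tfrac18B|J|.\]
Partition it by the induction hypothesis.
This gives dense products with at most $|I|+8\Delta/B$ fixed variables and a remainder of relative size at most $2\eta\cdot 8\Delta/B$.
Then remove $X'$ from $X$.

When the process stops, $X\times Y$ is either dense, and we keep it, or smaller than $\eta|P|$, and we put it in the remainder.
The remainder has size at most $\eta|P|+\eta|P|+2\eta(8\Delta/B)|P|$.
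\end{proof}

\begin{lemma}
\label{lem:rank}
$\rk M\geq 3\cdot 2^{Bd/16}$.
\end{lemma}

\begin{proof}
Write $D'=D\circ g$.
First, let $(x,y)$ be uniform in a dense product with fixed set $I$, where $|I|\leq d$.
By \eqref{eq:local}, the characters supported in $I$ make a nonnegative total contribution to $D'(x,y)$.
Let $\chi$ be any other character, and let $J\neq\emptyset$ be the part of its support outside $I$.
Then $\chi(g(x,y))=\pm(-1)^{\beta(x_J,y_J)}$ with a constant sign, where $\beta(x_J,y_J)=\sum_{v\in J}\lambda_v(\varphi(x_vy_v))$.
The bilinear form $\beta$ is nondegenerate over $\F_2$, so $(-1)^\beta$ is a Hadamard matrix, with operator norm $2^{B|J|/2}$.
The vectors $x_J$ and $y_J$ are independent, and by density, their distributions have Euclidean norm at most $2^{-3B|J|/8}$.
Hence $|\E\,\chi(g(x,y))|\leq 2^{-B|J|/4}\leq\eta$.
So the average of $D'$ over the product is at least $-\Lambda\eta$.

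From now on, let $(x,y)$ be uniform in $F^V\times F^V$.
We claim that every set $P=X\times Y$ satisfies
\begin{equation}
\label{eq:product}
\E[D'\,\mathbf{1}_P]\geq-\tfrac18\Pr(P)-\Lambda 2^{-Bd/8}.
\end{equation}
If $\Pr(P)<2^{-Bd/8}$, this follows from $|D'|\leq\Lambda$.
Otherwise, $P$ with no fixed variables has deficiency at most $Bd/8$.
Lemma~\ref{lem:partition} splits it into dense products with at most $d$ fixed variables and a remainder of relative size at most $2\eta(d+1)$.
So the left side is at least $-(2d+3)\Lambda\eta\Pr(P)$, and the claim follows from \eqref{eq:B}.

Let $M(x,y)=\sum_{j=1}^Ra_j(x)b_j(y)$ with nonzero nonnegative terms.
Scale so that $\max a_j=1$; then $b_j\leq 1$.
Each term is the average of the indicator functions of the sets $\{a_j>\theta\}\times\{b_j>\theta'\}$ over $(\theta,\theta')\in[0,1]^2$.
Therefore, \eqref{eq:product} gives
\[\E[D'M]\geq-\tfrac18\E M-R\Lambda 2^{-Bd/8}\geq-\tfrac1{16}-R\Lambda 2^{-Bd/8}.\]
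On the other hand, with probability at least $1-|V|2^{-B}$, all coordinates of $x$ are nonzero, and conditioned on this, $g(x,y)$ is uniform in $Z^V$.
Since $|D'M|\leq\Lambda/2$, it follows from \eqref{eq:negative} and \eqref{eq:B} that
\[\E[D'M]\leq-\tfrac12+\Lambda|V|2^{-B}\leq-\tfrac38.\]
Thus $R\geq\frac{5}{16}2^{Bd/8}/\Lambda$.
By \eqref{eq:B}, $\Lambda\leq 2^{B/16}/40$, so $R\geq 3\cdot 2^{Bd/16}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lp} and~\ref{thm:dp}]
Let $C$ be a large absolute constant, and let $t$ be the largest integer with $t^{Ct}\leq s$.
Then $t=\Theta(\tau)$.
Fix an integer $k$ with $1\leq k\leq t/288$, and use the notation of this section with
\[B=\Bigl\lfloor\frac{\log n}{2c}\Bigr\rfloor.\]
The quantities $d$, $m$, $\log|V|$, $\log|\cT|$, and $\log\Lambda$ are all at most $t^{O(t)}$, while $\log n\geq s\geq t^{Ct}$.
So if $C$ is large enough, then \eqref{eq:B} holds, $6c+1\leq s$, $t|\cT|\leq\sqrt n$, and $B\geq(\log n)/(4c)$.
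The graph $G_k=G(\cH,F)$ has at most $|\cT|2^{Bc}\leq n/t$ vertices.
By Lemma~\ref{lem:paths}, it is represented by monotone rectilinear paths with at most $s$ segments each.
Let $\cP$ consist of disjoint translates of these representations for all $k$, padded with isolated segments to have exactly $n$ members.
Let $G$ be its intersection graph.

Now, given $\gamma$, let $k=\lceil\log\gamma\rceil+1\leq 3\log\gamma$.
For small enough $\kappa$, the assumption $\gamma\leq 2^{\kappa\tau}$ gives $k\leq t/288$.
For $x\in F^V$, define a weight vector $w_x$ as follows.
A vertex $(T,\sigma)$ of $G_k$ has weight $1$ if the states $\varphi(x_v\sigma(v))$, for $v\in T$, satisfy $T$.
All other vertices of $G$ have weight $0$.
For $y\in F^V$, the set $I_y=\{(T,y_T)\colon T\in\cT\}$ is independent, and
\[w_x(I_y)=|\cT|\val(g(x,y)).\]
The assignments in an independent set of $G_k$ agree with each other, so every such set is contained in some $I_y$.
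By Lemma~\ref{lem:csp}, $\gamma\,\alpha(G,w_x)\leq\gamma 2^{-k}|\cT|\leq|\cT|/2$.

Apply Lemma~\ref{lem:factor} with $b=|\cT|/2$.
Since $b-w_x(I_y)=|\cT|M(x,y)$, a linear relaxation or a circuit of size $R$ achieving the factor $\gamma$ gives $\rk M\leq 2R+1$.
By Lemma~\ref{lem:rank},
\[R\geq 2^{Bd/16}\geq n^{d/(64c)}=n^{t/(18432k)}\geq n^{\kappa\tau/\log\gamma},\]
provided that $\kappa$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW}
A.~Adamaszek, S.~Har-Peled, and A.~Wiese.
Approximation schemes for independent set and sparse subsets of polygons.
\emph{J. ACM} 66(4), 2019.

\bibitem{ABD}
A.~Atserias, A.~Bulatov, and V.~Dalmau.
On the power of $k$-consistency.
In \emph{ICALP}, 2007.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41(1), 1994.

\bibitem{BFPS}
A.~Bazzi, S.~Fiorini, S.~Pokutta, and O.~Svensson.
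No small linear program approximates vertex cover within a factor $2-\varepsilon$.
\emph{Math. Oper. Res.} 44(1), 2019.

\bibitem{BC}
\'E.~Bonnet and Y.~Chang.
QPTAS for max weight independent set in graphs with strongly edge-sublinear separators.
arXiv:2610.16025, 2026.

\bibitem{BH}
\'E.~Bonnet and R.~Hickingbotham.
Induced minors and region intersection graphs.
Preprint, 2025.

\bibitem{BFPS2}
G.~Braun, S.~Fiorini, S.~Pokutta, and D.~Steurer.
Approximation limits of linear programs (beyond hierarchies).
\emph{Math. Oper. Res.} 40(3), 2015.

\bibitem{CW}
P.~Chalermsook and B.~Walczak.
Coloring and maximum weight independent set of rectangles.
In \emph{SODA}, 2021. arXiv:2007.07880.

\bibitem{CLRS}
S.~O. Chan, J.~R. Lee, P.~Raghavendra, and D.~Steurer.
Approximate constraint satisfaction requires large LP relaxations.
\emph{J. ACM} 63(4), 2016.

\bibitem{CH}
T.~M. Chan and S.~Har-Peled.
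Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete Comput. Geom.} 48(2), 2012.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak.
Sublinear separators, fragility and subexponential expansion.
\emph{European J. Combin.} 52, 2016.

\bibitem{EJS}
T.~Erlebach, K.~Jansen, and E.~Seidel.
Polynomial-time approximation schemes for geometric intersection graphs.
\emph{SIAM J. Comput.} 34(6), 2005.

\bibitem{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
\emph{J. ACM} 43(2), 1996.

\bibitem{FP}
J.~Fox and J.~Pach.
Computing the independence number of intersection graphs.
In \emph{SODA}, 2011.

\bibitem{GRR}
R.~Gajjala, R.~Raman, and S.~Ray.
Guillotine cuts for rectangle packings and independent sets.
arXiv:2612.06102, 2026.

\bibitem{Galvez}
W.~G\'alvez, A.~Khan, M.~Mari, T.~M\"omke, M.~R. Pittu, and A.~Wiese.
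A $(2+\varepsilon)$-approximation algorithm for maximum independent set of rectangles.
arXiv:2106.00623, 2021.

\bibitem{GLMWZ}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM J. Comput.} 45(5), 2016.

\bibitem{GHMT}
F.~Grandoni, E.~Husi\'c, M.~Mari, and A.~Tinguely.
Approximating the maximum independent set of convex polygons with a bounded number of directions.
In \emph{SoCG}, 2024.

\bibitem{JS}
S.~Jukna and H.~Seiwert.
Approximation limitations of pure dynamic programming.
\emph{SIAM J. Comput.} 49(1), 2020.

\bibitem{Korhonen}
T.~Korhonen.
Lower bounds on dynamic programming for maximum weight independent set.
In \emph{ICALP}, 2021.

\bibitem{KMR}
P.~K. Kothari, R.~Meka, and P.~Raghavendra.
Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs.
In \emph{STOC}, 2017.

\bibitem{Marx}
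D.~Marx.
On the optimality of planar and geometric approximation schemes.
In \emph{FOCS}, 2007.

\bibitem{Mitchell}
J.~S.~B. Mitchell.
Approximating maximum independent set for rectangles in the plane.
In \emph{FOCS}, 2021.

\bibitem{PT}
J.~Pach and G.~Tardos.
Cutting glass.
\emph{Discrete Comput. Geom.} 24, 2000.

\bibitem{Walczak}
B.~Walczak.
Triangle-free geometric intersection graphs with no large independent sets.
\emph{Discrete Comput. Geom.} 53(1), 2015.

\bibitem{Yannakakis}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{J. Comput. System Sci.} 43(3), 1991.

\end{thebibliography}

\end{document}
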